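# Diamagnetic Susceptibility, Magnetization and Currents in the Nonlinear Josephson Network at Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional diluted Josephson network at zero temperature, at or below the percolation threshold, with flux $f$ per plaquette. Without linearizing, we prove that the mean ground-state energy per unit area of an $L\times L$ sample equals $f^2\sum_{n\le\lambda}n\,\sigma(n)$ up to constant factors. Here $\lambda=\min(L,f^{-1/2})$, and $\sigma(n)$ is the mean conductance of an $n\times n$ resistor network. At threshold, de Gennes' relation $b/\nu=2-t/\nu$ therefore holds in the presence of vortices, in either order of the limits $f\to0$ and $L\to\infty$. On the triangular lattice we also prove that the susceptibility exponent exists. We further determine the field dependence of the magnetization and of the second current moment, and prove that all current moments scale with the area at fixed field.

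PACS: 64.60.Ak, 75.20.-g, 74.50.+r, 74.80.Bj

---

The diamagnetic susceptibility of a superconductor–insulator mixture at the percolation threshold is expected to grow with the sample size as $L^{b/\nu}$. De Gennes and Alexander [1] predicted $b/\nu=2-t/\nu$, while Rammal, Lubensky and Toulouse [2] proposed $2-t/\nu+\beta/\nu$. Here $t$, $\nu$ and $\beta$ are the conductivity, correlation-length and order-parameter exponents. Simulations of the linearized network gave $1.03$, favoring the first formula [3]. A series expansion, however, gave $0.91\pm0.03$ [4]. Knudsen and Hansen [5] then simulated the nonlinear network and found $0.90\pm0.03$. They attributed the discrepancy to linearization and suggested that $b$ might be an independent exponent.

Field theory supports de Gennes' formula at one loop [6] and, as Janssen and Stenull showed, to all orders of perturbation theory [7]. That calculation uses the spin-wave approximation, and its authors expected vortices to make it inadequate in two dimensions. To our knowledge the nonlinear two-dimensional problem has remained open.

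In this paper we settle it by proving matching upper and lower bounds on the ground-state energy, for every size and every field. The bounds involve no scaling hypothesis.

The nodes of the network are the points $(x,y)$ of $\mathbb Z^2$. In the *square model*, which is that of Ref. [5], each nearest-neighbor bond is open, meaning that it carries a junction, independently with probability $p$. In the *triangular model* we add the bonds parallel to $(1,-1)$, occupy the nodes independently with probability $p$, and call a bond open when both its ends are occupied. In both models $p_c=1/2$. Let $\omega_e$ be one for an open bond $e$ and zero otherwise. The sample is $[0,L]^2$, with free boundaries and energy

$$H=\sum_e\omega_e(1-\cos\psi_e),\qquad \psi_e=\phi_j-\phi_k-A_{jk}\quad\text{for } e=(j,k).\tag{1}$$

The vector potential $A$ is proportional to $f$ and has circulation $2\pi f$ around each plaquette (elementary square or triangle). The minimum $E_L(f)$ of $H$ is even in $f$ and has period one, so we take $0<f\le1/2$. With brackets denoting the disorder average, define

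$$\varepsilon_L(f)=\frac{\langle E_L(f)\rangle}{L^2},\qquad \chi_L=\lim_{f\to0}\frac{2\varepsilon_L(f)}{f^2}.\tag{2}$$

At fixed $L$ we have $E_L=O(f^2)$. For small $f$, every $\psi_e$ on an open bond is therefore $O(f)$ modulo $2\pi$, no loop holds a vortex, and the cosine can be expanded. This gives $\chi_L=L^{-2}\langle\sum_e\omega_e(\partial_f\psi_e)^2\rangle_{f=0}$, which up to sign and units is the zero-field susceptibility of Ref. [5].

The opposite order of limits is also well defined. Cutting a bond changes $E_L$ by at most 2. Division into large boxes and the law of large numbers then show that $E_L(f)/L^2$ tends to a nonrandom limit $\varepsilon_\infty(f)$.

Now replace the open bonds by unit resistors. Let $\sigma(n)$ be the mean conductance between two opposite sides of $[0,n]^2$, and put $S(r)=\sum_{1\le n\le r}n\,\sigma(n)$. Throughout, $c$ and $C$ are positive constants independent of $p$, $f$ and all lengths, and $\asymp$ means equality up to such factors.

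**Theorem.** *In both models, for $1/4\le p\le1/2$, $L\ge1$ and $0<f\le1/2$,*

$$\varepsilon_L(f)\asymp f^2S(\lambda),\qquad \lambda=\min(L,f^{-1/2}).\tag{3}$$

*In particular, $\chi_L\asymp S(L)$ and $\varepsilon_\infty(f)\asymp f^2S(f^{-1/2})$.*

The number $1/4$ can be replaced by any smaller positive number. We first compare conductances in different geometries, then prove the lower bound in (3), and then the upper bound.

Distances are measured in the maximum norm. Regions without a common node are independent. Both models are invariant under translations, under exchange of the coordinates, and under the mirror $\tilde x\to-\tilde x$ at fixed $y$. Here $\tilde x=x$ in the square model and $\tilde x=x+y/2$ in the triangular model. We use three standard facts for $p\le1/2$ [8].

- **(FKG)** Increasing events are positively correlated, and so are decreasing events.
- **(RSW)** For fixed $K$, a $Kn\times n$ rectangle has no open path between its long sides with probability at least $c_K>0$. At $p=1/2$, a square is crossed with probability at least $c$.
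- **(Arm)** For some $\alpha\in(0,1)$, a square annulus with radii $r<R$ is crossed by an open path with probability at most $C(r/R)^\alpha$.

For a finite family $\Gamma$ of paths or circuits, let $G(\Gamma)$ be the minimum of $\sum_e\rho_e^2$ over weights $\rho\ge0$ that give every open member of $\Gamma$ a total weight of at least one. We call such weights admissible. The quantity $G(\Gamma)$ increases with $\omega$. For the paths joining opposite sides of a rectangle it is the electrical conductance [9]. It obeys two rules.

- **(Parallel)** If every open member of $\Gamma$ contains a member of one of $\Gamma_1,\dots,\Gamma_k$, then $G(\Gamma)\le\sum_iG(\Gamma_i)$.
- **(Series)** If the union of any $\gamma_1\in\Gamma_1,\dots,\gamma_k\in\Gamma_k$ contains a member of $\Gamma$, then $G(\Gamma)\ge k^{-2}\min_iG(\Gamma_i)$.

For the first rule, take the maximum of the optimal weights. For the second, observe that if $\rho$ is admissible for $\Gamma$, then $k\rho$ is admissible for some $\Gamma_i$.

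In the proof, $n$ is a power of two, and primed sums run over powers of two. An *$n$-block* $Q$ is a square of the grid $n\mathbb Z^2$. Its two *bars* are the concentric $3n\times n$ and $n\times3n$ rectangles. Let $X_n$ be the conductance between the long sides of a bar, and let $g_n=\langle X_n\rangle$.

Every path of diameter at least $2n$ crosses some bar between its long sides. Indeed, a minimal subpath of diameter $2n$ spans a grid strip of width $n$ in one direction, and stays within three consecutive strips in the other.

In each bar let $h$ be the electric potential with values 0 and 1 on the long sides, set to zero on clusters touching neither side. Let $\rho_Q(e)$ be the sum of $\omega_e|h_j-h_k|$ over the bars of $Q$ that contain $e$. Then

$$\Big\langle\sum_e\rho_Q(e)^2\Big\rangle\le4g_n.\tag{4}$$

Let $\hat Q$ be the concentric square of side $5n$. Let $nU_Q$ be the diameter of the union of $\hat Q$ and all open paths that start on its boundary and avoid its interior. The variable $U_Q$ is independent of $\rho_Q$, and $P(U_Q\ge K)\le CK^{-\alpha}$. Write $\Delta_e$ for the diameter of the cluster of $e$ in the infinite lattice. Since $h$ varies only on clusters that touch both long sides,

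$$\rho_Q(e)\ne0\quad\Longrightarrow\quad n\le\Delta_e\le nU_Q.\tag{5}$$

Our first estimate is that conductances decrease with scale. For $K=2,4,8,\dots$, an open crossing of a bar of scale $Kn$ contains $K/2$ bond-disjoint pieces of diameter at least $2n$. Each piece crosses a bar of an $n$-block with $U_Q\ge K$. Hence the weight $(2/K)\sum_Q\mathbf 1\{U_Q\ge K\}\rho_Q$, summed over the $O(K^2)$ nearby blocks, is admissible. The bars have bounded overlap, so (4) and independence give $g_{Kn}\le CK^{-\alpha}g_n$. For $W(r)=\sum'_{n\le r}n^2g_n$ it follows that

$$W(Kr)\le CK^{2-\alpha}W(r)\qquad\text{for all real }K,r\ge1.\tag{6}$$

Next we show that rare, highly conducting samples do not dominate $W$. Let $Y$ and $Y'$ be the conductances across the bottom and top strips of height $2n$ in a horizontal bar of scale $8n$. They are independent. By the parallel rule, each is at most a sum of $N$ variables distributed as $X_n$, where $N$ is an absolute constant. For any $q\ge0$,

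$$X_{8n}\le\min(Y,Y')\le Nq+Y\,\mathbf 1\{Y'>Nq\},$$

so that $g_{8n}\le Nq+N^2g_nP(X_n>q)$.

Put $\theta=1/(128N^2)$, and let $q_n$ be the smallest $q\ge0$ with $P(X_n>q)\le\theta$. Then $P(X_n\ge q_n)\ge\theta$, and

$$(8n)^2g_{8n}\le64Nn^2q_n+\tfrac12n^2g_n.$$

Summing over $n\le r/8$ and moving the last term to the left, we obtain

$$W(r)\le C\Big(1+{\sum_{n\le r/8}}'n^2q_n\Big).\tag{7}$$

To build loops we need conduction along a rectangle as well as across it. We claim that

$$P\big(\text{a }4n\times n\text{ rectangle has lengthwise conductance}\ge cq_n\big)\ge c.\tag{8}$$

We glue paths to their mirror images, a standard device for crossing probabilities [10]. Biskup, Ding and Goswami [11] used gluing of this kind for resistances in a different random medium. In our setting (Arm) permits a short argument. For bounded $n$ it suffices to open all bonds, so we assume that $n$ is large.

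Fix an integer $\kappa>1/\alpha$ and a small $\delta>0$, and put $s=\lceil\delta n\rceil$. Consider a path from the bottom to the top of $[0,3n]\times[0,n]$, starting at $z_0$. For $1\le j\le\kappa$, let $z_j$ be its first node at height $y_j=\lfloor jn/\kappa\rfloor$. Call the path *straight* if $|\tilde x(z_j)-\tilde x(z_0)|<4s$ for all $j$.

Suppose an open straight path exists. Then for one of $O(1/\delta)$ integers $a$, it crosses all of the $\kappa$ disjoint annuli with radii $6s$ and $\lfloor n/(3\kappa)\rfloor$ centered at the nodes nearest to $(\tilde x,y)=(as,y_j)$. The probability of this is at most $C\delta^{-1}(C\kappa\delta)^{\alpha\kappa}$. Since $\alpha\kappa>1$, we can fix $\delta$ so that it is below $\theta/2$.

Thus, with probability at least $\theta/2$, we have $X_n\ge q_n$ and no open crossing is straight. Put $I_m=[ms,(m+1)s]$. A crossing that is not straight has an initial piece in some strip $0\le y\le y_j$, running from $\tilde x\in I_a$ at the bottom to $\tilde x\in I_{a'}$ at the top, with $d=|a-a'|\ge4$. These pieces form at most $N'$ families labeled by $(j,a,a')$, with $N'$ independent of $n$. By the parallel rule, one fixed family has $G\ge q_n/N'$ with probability at least $\theta/(2N')$.

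Translating and mirroring this family gives families $\Gamma_m^+$ running from $I_m$ to $I_{m+d}$, and $\Gamma_m^-$ running from $I_{m+d}$ to $I_m$, all in the same strip. Every path of $\Gamma_m^+$ meets every path of $\Gamma_m^-$ and of $\Gamma_{m+1}^-$, because their endpoints lie in opposite orders on the two sides of the strip. Choose one path from each family with $-1\le m\le\lceil4/\delta\rceil$. Their union is connected and contains a lengthwise crossing of $[0,4n]\times[0,n]$. The series rule and (FKG) now prove (8).

For $n\le m\le2n$, (8) and inclusion of crossings give $cq_n\le\sigma(m)\le g_n$. Together with $\sigma(1)\ge c$ and (7), this shows that for all $r\ge1$

$$S(r)\asymp W(r)\asymp1+{\sum_{n\le r/8}}'n^2q_n.\tag{9}$$

We can now prove the lower bound in (3). For each $n\le\lambda/8$, pack $\lfloor L/(8n)\rfloor^2$ squares of side $8n$ into the sample. In coordinates centered on such a square, call it *good* if two conditions hold:

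1. Each of the four $4n\times n$ rectangles making up the ring $[-2n,2n]^2\setminus(-n,n)^2$ has lengthwise conductance at least $cq_n$.
2. No open path crosses the annulus with radii $3n$ and $4n$.

The conditions are independent. By (8), (FKG) and (RSW), a square is good with probability at least $c$. In a good square, the series rule gives $G\ge cq_n$ for the family of circuits that go around the ring.

Take any phases, and reduce each $\psi_e$ to $[-\pi,\pi]$. A circuit around the ring encloses $\mathcal A$ plaquettes, with $4n^2\le\mathcal A\le32n^2$, so $f\mathcal A\le1/2$. The sum of $\psi_e$ along it is $\pm2\pi f\mathcal A$ modulo $2\pi$. Hence the sum of $|\psi_e|$ is at least $8\pi fn^2$. The weight $|\psi_e|/(8\pi fn^2)$, restricted to the bonds of the open circuits, is therefore admissible. In a good square these bonds satisfy

$$\sum_e\psi_e^2\ge cf^2n^4q_n.\tag{10}$$

By condition 2 they also satisfy $2n\le\Delta_e<8n$, so a given bond is counted for at most two values of $n$. Summing (10) over good squares and scales, and using $1-\cos\psi\ge2\psi^2/\pi^2$, gives

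$$\varepsilon_L(f)\ge cf^2{\sum_{n\le\lambda/8}}'n^2q_n.$$

In addition, a plaquette with all its bonds open has $\sum|\psi_e|\ge2\pi f$, so $\varepsilon_L(f)\ge cf^2$. By (9), the lower bound follows.

For the upper bound we construct a trial state containing vortices. Consider a flow between adjacent plaquettes, with the amount $\Theta_e$ passing across the bond $e$. Suppose the net outflow from every plaquette of the sample is $f$ modulo one. With the appropriate orientation, $\psi=2\pi\Theta$ then has circulation $-2\pi f$ modulo $2\pi$ around each plaquette. Thus $\psi+A$ is a gradient modulo $2\pi$, so $\psi$ comes from a choice of phases, and

$$E_L(f)\le2\pi^2\sum_e\omega_e\Theta_e^2.\tag{11}$$

We collect the flux hierarchically, as in dyadic constructions for matching problems [12], and deposit integer amounts only in large holes of the network.

For each bar, draw a level $u$ uniformly from $(0,1)$. The bonds with $h_j\le u<h_k$ separate the long sides. Hence some path of plaquettes runs through the bar lengthwise and crosses only such bonds. Select one from this set of bonds by a fixed rule. The two paths belonging to a block $Q$ intersect, and we call their union the *cross* of $Q$. For a fixed network, the cross passes over an open bond $e$ with probability at most $\rho_Q(e)$.

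The horizontal bar of $Q$ traverses the vertical bar of its right neighbor, and also that of its parent, the $2n$-block containing $Q$. The corresponding crosses therefore meet. For $n=1$, the cross contains every plaquette of $Q$.

Let $v_Q$ be the first plaquette of the vertical path that lies in $Q$. Call $Q$ an *anchor* if its vertical bar has no open path between the long sides. By (RSW) this has probability at least $c$. In that bar $h$ takes only the values 0 and 1, so $v_Q$ does not depend on the levels when $Q$ is an anchor.

Let $R$ be the largest power of two not exceeding $\lambda$. Cover the sample by $m\times m$ blocks of side $R$, where $m=\lceil L/R\rceil$. Within them, make the following transfers, each along a simple path in the one or two crosses concerned.

1. Every plaquette of a 1-block $Q$ sends $f$ to $v_Q$.
2. Every $n$-block $Q$ with $n<R$ sends its total flux, which is at most $2fn^2$, from $v_Q$ to the plaquette $v$ of its parent.
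3. In each row $Q_1,\dots,Q_m$ of $R$-blocks, send $J_i$ from $v_{Q_i}$ to $v_{Q_{i+1}}$. Here $J_0=0$ and $J_i=J_{i-1}+F$, where $F\le2fR^2$ is the flux of an $R$-block, except that $J_i$ is reduced to its fractional part when $Q_i$ is an anchor. The block $Q_{m+1}$ lies outside the sample.

The outflow from each plaquette of the sample is $f$, less an integer at the plaquettes $v_Q$ of the anchors. Neither these integers nor their positions depend on the levels. We may therefore average the flow over the levels and use the average as $\Theta$ in (11).

To bound the $J_i$, extend each row indefinitely to the left, and let $D_{Q_i}$ be the smallest $d\ge3$ such that $Q_{i-d}$ is an anchor. Alternate blocks are anchors independently, so $D_{Q_i}$ has an exponential tail. It is determined outside the interior of $\hat Q_i$.

If $\lambda=L$, then $m\le2$ and every $J_i\le4fR^2$. Otherwise $4fR^2>1$, and the row transfers into and out of $Q_i$ are at most $1+FD_{Q_i}$. In both cases these transfers are at most $4fR^2D_{Q_i}$.

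Put $D_Q=1$ for blocks smaller than $R$, and write $n_Q$ for the side of $Q$. Each cross serves a bounded number of transfers, so the averaged flow satisfies

$$\omega_e|\Theta_e|\le Cf\sum_Qn_Q^2D_Q\,\rho_Q(e).\tag{12}$$

By (5), only scales $n_Q\le\Delta_e$ contribute, with a bounded number of blocks at each scale. The sum of $(n_Q/\Delta_e)^{\alpha/4}$ over the contributing blocks is therefore bounded. The Cauchy–Schwarz inequality and $\Delta_e/n_Q\le U_Q$ give

$$\omega_e\Theta_e^2\le Cf^2\sum_Qn_Q^4\,U_Q^{\alpha/4}D_Q^2\,\rho_Q(e)^2.\tag{13}$$

The pair $(U_Q,D_Q)$ is independent of $\rho_Q$, and

$$\langle U_Q^{\alpha/4}D_Q^2\rangle\le\langle U_Q^{\alpha/2}\rangle^{1/2}\langle D_Q^4\rangle^{1/2}\le C.$$

There are at most $CL^2/n^2$ blocks of side $n$. Equations (4), (11) and (13) thus yield $\varepsilon_L(f)\le Cf^2W(\lambda)$. With (9), this completes the proof of the theorem. ∎

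The theorem also controls the ground-state magnetization $\mu=-L^{-2}\partial H/\partial f$. We have

$$\langle|\mu(f)|\rangle\le CfS(\lambda),\qquad -\frac1f\int_0^f\langle\mu(f')\rangle\,df'\asymp fS(\lambda).\tag{14}$$

The second statement is (3), since $\mu=-E_L'/L^2$ at almost every field.

For the first, add and subtract the ground-state phases at two fluxes $f'$ and $w$. This gives trial states at $f'\pm w$. Since $1-\cos a\cos a'\le(1-\cos a)+(1-\cos a')$,

$$E_L(f'+w)+E_L(f'-w)\le2E_L(f')+2E_L(w).$$

Put $d_\pm(w)=[E_L(f\pm w)-E_L(f)]/w$. The choice $f'=f\pm w$ gives $d_\pm(w)\ge d_\pm(2w)-E_L(w)/w$. Also $d_\pm(f)\ge-E_L(f)/f$. Holding the phases of a ground state fixed shows that $d_\pm(w)\le\pm\partial H/\partial f+O(w)$. Iterating along $w=f_k=2^{-k}f$, we find

$$L^2|\mu(f)|\le\sum_{k\ge0}E_L(f_k)/f_k.$$

By (3), (6) and (9), the mean of the $k$th term is at most $C2^{-k\alpha/2}L^2fS(\lambda)$. This proves (14).

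We turn to the currents $i_e=\omega_e\sin\psi_e$ and their moments $M_l=\sum_e|i_e|^l$, whose exponents are defined by $\langle M_l\rangle\sim L^{\tau_l}$. Clusters consisting of a single plaquette have positive density. At a local minimum of $H$ the currents around such a plaquette are equal, and so are the values of $|\cos\psi_e|$. No cosine is negative, since otherwise the variation $\delta\psi=(2,-1,-1)$ on that bond and two others would lower the energy at second order.

The $\psi_e$ around the plaquette therefore have a common value in $[-\pi/2,\pi/2]$. The flux constraint gives $|\psi_e|\ge\pi f/2$, and hence $|i_e|\ge f$. For every $l>0$ and any choice of local minima, it follows that

$$cf^lL^2\le\langle M_l\rangle\le CL^2.\tag{15}$$

This proves the values $\tau_l=2$ observed at fixed field in Ref. [5].

For the second moment we obtain the whole crossover. The doubled phases form a trial state at flux $2f$, and $\sin^2\psi=\frac12(1-\cos2\psi)\le2(1-\cos\psi)$. A ground state therefore satisfies $\frac12E_L(2f)\le M_2\le2E_L(f)$. Using (3), (6) and (9) for $f\le1/4$, and (15) for larger $f$, we get

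$$\langle M_2\rangle\asymp L^2f^2S(\lambda).\tag{16}$$

It remains to express these results as exponents at $p=1/2$. The ratio $\zeta=t/\nu$ is defined in finite-size form by $\sigma(n)=n^{-\zeta+o(1)}$. A crossing exists with probability at least $c$ and uses at most $Cn^2$ bonds, so $\zeta\le2$. Whenever $\zeta$ exists, we therefore have

$$S(r)=r^{2-\zeta+o(1)}.\tag{17}$$

In the triangular model (17) needs no assumption. Đanković, Markering, Miller and Yuan [13, Corollary 1.2] proved the following. Conditionally on a crossing, each fixed quantile of the resistance between opposite sides of $[0,n]^2$ is $n^{\zeta+o(1)}$, where $\zeta\in[3/4,4/3]$ is the resistance exponent of the scaling limit.

Their median estimate gives $\sigma(n)\ge n^{-\zeta+o(1)}$, and hence the lower bound in (17). By (8), the same resistance is at most $1/(cq_n)$ with probability at least $c$. A sufficiently low quantile then gives $q_n\le n^{-\zeta+o(1)}$, and (9) supplies the upper bound.

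Consequently $\chi_L=L^{b/\nu+o(1)}$, where

$$b/\nu=2-\zeta,\qquad\text{and}\qquad\varepsilon_\infty(f)=f^{\,1+\zeta/2+o(1)}\quad(f\to0).\tag{18}$$

This is unconditional in the triangular model. In the square model it requires only that the conductivity exponent exist. Table I collects the consequences.

**Table I.** Ground-state scaling at $p_c$, up to factors $\lambda^{o(1)}$.

| Quantity | $fL^2\le1$ | $fL^2\ge1$ |
|---|---|---|
| Susceptibility $2\varepsilon_L/f^2$ | $L^{2-\zeta}$ | $f^{-1+\zeta/2}$ |
| $-\langle\mu\rangle$ averaged over $(0,f)$ | $fL^{2-\zeta}$ | $f^{\zeta/2}$ |
| Second moment $\langle M_2\rangle$ | $f^2L^{4-\zeta}$ | $f^{1+\zeta/2}L^2$ |

Equation (18) establishes de Gennes' relation for the nonlinear network. It excludes the additional term $\beta/\nu$ of Ref. [2] for the susceptibility per unit area, and it excludes an independent exponent. Grassberger's numerical value $\zeta=0.9826\pm0.0008$ [14] gives $b/\nu=1.0174\pm0.0008$ and a magnetization exponent of $0.4913\pm0.0004$. The estimates $b/\nu\approx0.90$ of Refs. [4,5] would require $\zeta\approx1.10$, far outside that range.

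The two earlier measurements of the second current moment are also reconciled. The value $\tau_2=3.03$ of Ref. [3] belongs to the regime $fL^2\le1$, where (16) gives $4-\zeta\approx3.02$. The value $\tau_2=2$ of Ref. [5] belongs to the regime $fL^2\ge1$. The order of limits thus matters for the currents, as Knudsen and Hansen argued. It does not change the function $S$. Vortices only replace the sample size by the magnetic length $f^{-1/2}$, the cutoff anticipated in the scaling theories [1,2,6].

Our results concern zero temperature and $p\le p_c$. Below threshold, (3) makes the bulk susceptibility comparable to $\sum_{n\ge1}n\sigma(n)$. Writing this as $(p_c-p)^{-(2\nu-t)}$ uses the usual near-critical scaling of $\sigma(n)$, which we have not proved. Nor have we treated the differential response with frozen vortices at nonzero field.

In summary, the ground-state energy of the diluted Josephson network is fixed, up to constants and for all sizes and fields, by the conductances of the corresponding resistor network. At threshold this gives $b/\nu=2-t/\nu$, a field-averaged magnetization exponent $t/(2\nu)$, and a crossover of the second current moment from $L^{4-t/\nu}$ to $L^2$ at about one flux quantum per sample.

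---

[1] P. G. de Gennes, C. R. Acad. Sci. Ser. II **292**, 9 (1981); S. Alexander, Phys. Rev. B **27**, 1541 (1983).

[2] R. Rammal, T. C. Lubensky, and G. Toulouse, Phys. Rev. B **27**, 2820 (1983).

[3] S. Roux and A. Hansen, Europhys. Lett. **5**, 473 (1988); A. Hansen and S. Roux, J. Phys. France **49**, 1379 (1988).

[4] J. Wang and T. C. Lubensky, J. Phys. A **24**, 5411 (1991).

[5] H. A. Knudsen and A. Hansen, arXiv:cond-mat/9906134.

[6] S. John and T. C. Lubensky, Phys. Rev. Lett. **55**, 1014 (1985); S. John, T. C. Lubensky, and J. Wang, Phys. Rev. B **38**, 2533 (1988).

[7] H.-K. Janssen and O. Stenull, *Percolating granular superconductors*, arXiv:cond-mat/0211216.

[8] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999); B. Bollobás and O. Riordan, *Percolation* (Cambridge University Press, 2006).

[9] R. J. Duffin, J. Math. Anal. Appl. **5**, 200 (1962).

[10] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, arXiv:2011.04618, and references therein.

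[11] M. Biskup, J. Ding, and S. Goswami, arXiv:1611.03901.

[12] M. Ajtai, J. Komlós, and G. Tusnády, Combinatorica **4**, 259 (1984).

[13] I. Đanković, M. Markering, J. Miller, and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122.

[14] P. Grassberger, *Conductivity exponent and backbone dimension in 2-d percolation*, arXiv:cond-mat/9808095.
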